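\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lb}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[The Sharp Bloom Inequality for Iterated Commutators]{The Sharp Bloom Inequality for Iterated Commutators of Singular Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B20, 42B25, 47B47}
\keywords{Iterated commutators, Bloom BMO, sharp weighted bounds, sparse operators}

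\begin{abstract}
Let $\mu,\lambda\in A_p$ and $\nu=(\mu/\lambda)^{1/p}$. The $k$th commutator of a Calder\'on--Zygmund operator with a symbol in the unit ball of $BMO(\nu^{1/k})$ is known to map $L^p(\mu)$ to $L^p(\lambda)$. We show that its norm is at most a constant times
\[
\big(\max\{[\mu]_{A_p},[\lambda]_{A_p}\}\,\min\{[\mu]_{A_p},[\lambda]_{A_p}\}^k\big)^{\max\{1,\frac1{p-1}\}},
\]
and that this is best possible for all $k$, all $p$, and all sizes of the two characteristics. This improves the bound of Lerner, Ombrosi and Rivera-R\'ios for every $k\ge2$ and answers a question of Lerner, Lorist and Ombrosi. We also obtain the sharp $L^p$-to-$L^q$ bound for $q<p$, and a Bloom lower bound valid for arbitrary weights.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Statement of Main Results}

Throughout, a Calder\'on--Zygmund operator is a bounded operator $T$ on $L^2(\R^n)$ given, off the support of $f$, by $Tf(x)=\int K(x,y)f(y)\,dy$, where $|K(x,y)|\le C|x-y|^{-n}$ and
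\[
|K(x+h,y)-K(x,y)|+|K(x,y+h)-K(x,y)|\le \phi\Big(\frac{|h|}{|x-y|}\Big)\frac1{|x-y|^n}
\]
for $|x-y|>2|h|$. Here $\phi$ is increasing and subadditive, with $\int_0^1\phi(\tau)\,d\tau/\tau<\infty$. We call $T$ \emph{homogeneous} if it is the principal value convolution with $\Omega(x/|x|)|x|^{-n}$, where $\Omega\not\equiv0$ is Lipschitz and has mean zero on the sphere. The Hilbert, Riesz and Beurling transforms are of this kind.

For complex-valued $b\in L^1_{\rm loc}$, write $[b,T]f=bTf-T(bf)$, and define the iterates by $C_b^0(T)=T$ and $C_b^k(T)=[b,C_b^{k-1}(T)]$. Their $L^p$ theory, which is governed by $BMO$, begins with Coifman, Rochberg and Weiss \cite{CRW}. Bloom \cite{Bloom} discovered what replaces $BMO$ when the first commutator of the Hilbert transform acts from $L^p(\mu)$ to $L^p(\lb)$, with $\mu,\lb\in A_p$. It is the space defined by
\[
\|b\|_{BMO(\nu)}:=\sup_Q\frac1{\nu(Q)}\int_Q|b-\av b_Q|\,dx,\qquad \nu=\mu^{1/p}\lb^{-1/p}.
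\]
Holmes, Lacey and Wick \cite{HLW} extended Bloom's upper bound to general $T$. Holmes and Wick \cite{HW} then treated the iterates, proving that
\begin{equation}\label{E:HW}
\|C_b^k(T):L^p(\mu)\to L^p(\lb)\|\le c_{\mu,\lb}\,\|b\|_{BMO}^{k-1}\|b\|_{BMO(\nu)};
\end{equation}
see \cite{Hyt16} for a short proof. The right condition on the symbol was found by Lerner, Ombrosi and Rivera-R\'ios, who also gave an explicit constant. Put $\gamma_p:=\max\{1,\frac1{p-1}\}$.

\begin{thm}[\cite{LOR17,LOR19}]\label{T:LOR}
If $1<p<\infty$, $\mu,\lb\in A_p$ and $k\ge1$, then
\begin{equation}\label{E:LOR}
\|C_b^k(T):L^p(\mu)\to L^p(\lb)\|\le c\,\big([\mu]_{A_p}[\lb]_{A_p}\big)^{\frac{k+1}2\gamma_p}\|b\|^k_{BMO(\nu^{1/k})},
\end{equation}
with $c=c(n,k,p,T)$.
\end{thm}

For non-degenerate $T$ the condition $b\in BMO(\nu^{1/k})$ is also necessary. This was shown for real symbols in \cite{LOR19,Hyt21}, and recently for complex symbols by J.~Li and K.~Li \cite{LL}. What remains to be determined is the constant.

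For $\mu=\lb$, \eqref{E:LOR} is the sharp one-weight bound of Chung, Pereyra and P\'erez \cite{CPP}. Nevertheless, Lerner, Lorist and Ombrosi \cite{LLO}, using a strategy from \cite{Li}, found a second bound of the form $[\mu]_{A_p}^\alpha[\lb]_{A_p}^\beta$ which is incomparable with \eqref{E:LOR} when $k\ge2$ and $p\notin[\frac{1+3k}{2k},\frac{1+3k}{k+1}]$. So \eqref{E:LOR} is not sharp for these $p$. They left open the question of its sharpness on the remaining interval, which always contains $p=2$.

We answer this question by finding the optimal constant as a function of the two characteristics. For $s,t,\kappa\ge1$, let
\[
\Psi_\kappa(s,t):=\max\{s,t\}\min\{s,t\}^{\kappa}=st\min\{s,t\}^{\kappa-1}.
\]

\begin{thm}\label{T:Main}
Let $T$ be a Calder\'on--Zygmund operator, $1<p<\infty$ and $k\ge1$. For all $\mu,\lb\in A_p$ and $b\in BMO(\nu^{1/k})$,
\begin{equation}\label{E:Main}
\|C_b^k(T):L^p(\mu)\to L^p(\lb)\|\le c\,\Psi_k\big([\mu]_{A_p},[\lb]_{A_p}\big)^{\gamma_p}\|b\|^k_{BMO(\nu^{1/k})}.
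\end{equation}
If $T$ is homogeneous, then for every $s,t\ge1$ there are weights with $[\mu]_{A_p}\approx s$ and $[\lb]_{A_p}\approx t$, and a non-constant $b\in BMO(\nu^{1/k})$, for which the two sides of \eqref{E:Main} are comparable. All constants depend only on $n$, $k$, $p$ and $T$.
\end{thm}

The gain over \eqref{E:LOR} is the ratio of the larger characteristic to the smaller, raised to the power $(k-1)\gamma_p/2$. For example, if $p=2$ and one weight is fixed, the norm grows at most \emph{linearly} in the characteristic of the other, whatever the order $k$. We can also list all admissible pairs of exponents.

\begin{cor}\label{C:Exp}
Let $T$ be homogeneous. The estimate
\[
\|C_b^k(T):L^p(\mu)\to L^p(\lb)\|\le c\,[\mu]_{A_p}^\alpha[\lb]_{A_p}^\beta\|b\|^k_{BMO(\nu^{1/k})}
\]
holds uniformly in $\mu,\lb$ and $b$ if and only if $\alpha\ge\gamma_p$, $\beta\ge\gamma_p$ and $\alpha+\beta\ge(k+1)\gamma_p$.
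\end{cor}

The same proof covers the norm in \eqref{E:HW}, distinct symbols, and a smaller exponent in the target space. For $\mathbf b=(b_1,\dots,b_k)$ let $C_{\mathbf b}(T)=[b_k,\dots,[b_1,T]\dots]$, and for a weight $\eta$ let
\[
M^\#_\eta b(x):=\sup_{Q\ni x}\frac1{\eta(Q)}\int_Q|b-\av b_Q|.
\]

\begin{thm}\label{T:Var}
Let $T$ be a Calder\'on--Zygmund operator and $k\ge1$.
\begin{enumerate}
\item[(i)] Inequality \eqref{E:Main} also holds with $\|b\|_{BMO}^{k-1}\|b\|_{BMO(\nu)}$ in place of $\|b\|^k_{BMO(\nu^{1/k})}$.
\item[(ii)] If $\mu,\lb\in A_p$, and $\theta_1,\dots,\theta_k>0$ have sum $1$, then
\[
\|C_{\mathbf b}(T):L^p(\mu)\to L^p(\lb)\|\le c\,\Psi_k\big([\mu]_{A_p},[\lb]_{A_p}\big)^{\gamma_p}\prod_{i=1}^k\|b_i\|_{BMO(\nu^{\theta_i})}.
\]
\item[(iii)] Let $1<q\le p<\infty$, $\frac1r=\frac1q-\frac1p$, $\mu\in A_p$ and $\lb\in A_q$. Define $\eta$ by $\eta^{k-1/r}=\mu^{1/p}\lb^{-1/q}$, and put
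\[
\Phi_\kappa(s,t):=\max\big\{\Psi_\kappa(s,t),\ \Psi_\kappa\big(s^{\frac1{p-1}},t^{\frac1{q-1}}\big)\big\}.
\]
Then
\begin{equation}\label{E:Off}
\|C_b^k(T):L^p(\mu)\to L^q(\lb)\|\le c\,\Phi_k\big([\mu]_{A_p},[\lb]_{A_q}\big)\|M^\#_\eta b\|^k_{L^{kr}(\eta)}.
\end{equation}
For homogeneous $T$ this is optimal for all sizes of the two characteristics, in the sense of Theorem \ref{T:Main}.
\end{enumerate}
The constants do not depend on the weights or on the symbols.
\end{thm}

Theorem \ref{T:Main} is the case $q=p$, $r=\infty$ of (iii). What is new in Theorem \ref{T:Var} is the dependence on the weights. For boundedness under hypotheses as in (ii), see \cite{Li}. Boundedness in (iii) is due to H\"anninen, Lorist and Sinko \cite{HLS} for $k=1$, and to \cite{LLO} for $k\ge2$. We make no claim of optimality for (i), and we do not treat $p<q$.

Our last result is that in the converse inequality the characteristics are not needed at all. As in \cite{LL}, call $T$ \emph{symmetrically non-degenerate} if there is $c_1>0$ such that, for all $y\in\R^n$ and $R>0$, some $x$ with $|x-y|\ge R$ satisfies
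\begin{equation}\label{E:ND}
\min\{|K(x,y)|,|K(y,x)|\}\ge c_1R^{-n}.
\end{equation}
Each single Riesz transform has this property.

\begin{thm}\label{T:Lower}
Let $T$ be symmetrically non-degenerate, $1<p<\infty$ and $k\ge1$. For arbitrary weights $\mu,\lb$ and every complex-valued $b\in L^1_{\rm loc}$,
\[
\|b\|^k_{BMO(\nu^{1/k})}\le c\,\|C_b^k(T):L^p(\mu)\to L^p(\lb)\|,\qquad c=c(n,k,p,T).
\]
\end{thm}

Cubes on which $\nu^{1/k}$ is not integrable contribute zero to the left side. The lower bounds in \cite{LOR19,Hyt21,LL} need no symmetry of the kernel, but they assume $\mu,\lb\in A_p$, and their constants depend on the weights. For $k=1$ and the full family of Riesz transforms, Isralowitz, Pott and Treil \cite{IPT} obtained a necessary condition for arbitrary weights, expressed through a different oscillation norm.

Here is the plan. Section \ref{S:Back} collects what we need on sparse collections, weights and local oscillations. Section \ref{S:Main} reduces the upper bounds to one inequality for a positive dyadic operator. That inequality is proved for the first order in Section \ref{S:First}, and for all orders in Section \ref{S:General}, which contains the main new step. The extremal examples are in Section \ref{S:Sharp}, and Theorem \ref{T:Lower} is proved in Section \ref{S:Lower}.

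\section{Background and Notation}\label{S:Back}

Cubes have sides parallel to the axes. The side length of $Q$ is $\ell(Q)$, its concentric dilate by a factor $A$ is $AQ$, and $\av f_Q=|Q|^{-1}\int_Qf$. Constants implicit in $\lesssim$ and $\approx$ may depend on $n$, $T$, the exponents and the sparseness constant, but never on weights, symbols or functions.

Norms of commutators are computed on the bounded, compactly supported $f$ such that all the symbols are bounded on $\{f\ne0\}$. These functions are dense in $L^p(\mu)$. For them, with $b_I=\prod_{i\in I}b_i$,
\begin{equation}\label{E:Expand}
C_{\mathbf b}(T)f=\sum_{I\subseteq\{1,\dots,k\}}(-1)^{|I|}\,b_{I^c}\,T(b_If)
\end{equation}
is defined almost everywhere.

\subsection{Sparse Collections}
If $\cS$ is a subset of a dyadic grid, let $\cS(Q)=\{P\in\cS:P\subseteq Q\}$. We call $\cS$ \emph{$\Lambda$-sparse} if
\[
\sum_{P\in\cS(Q)}|P|\le\Lambda|Q|
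\]
for all $Q\in\cS$, and hence for all $Q$ in the grid. This is equivalent to the usual definition by disjoint major subsets \cite[Lemma 6.3]{LN}. For non-negative numbers $(y_P)_{P\in\cS}$ we write $y^*=\sup_Py_P\one_P$. We use Carleson's embedding in the following form.

\begin{lm}\label{L:Carl}
Suppose that numbers $\sigma_P\ge0$ and a function $H\ge0$ satisfy $\sum_{P\in\cS(Q)}\sigma_P\le\int_QH$ for all $Q\in\cS$. Then $\sum_{P\in\cS}\sigma_Py_P\le\int Hy^*$ for all $y_P\ge0$.
\end{lm}

\begin{proof}
We may assume that only finitely many $y_P$ are non-zero. The hypothesis, applied to the maximal cubes with $y_P>\tau$, gives $\sum_{y_P>\tau}\sigma_P\le\int_{\{y^*>\tau\}}H$. Integrate over $\tau>0$.
\end{proof}

Let $M$ be the Hardy--Littlewood maximal operator over cubes. If $\cS$ is $\Lambda$-sparse, we may take $\sigma_P=|P|$ and $H=\Lambda$. For $\varphi\ge0$ and $u>1$ this gives
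\begin{equation}\label{E:Emb}
\sum_{P\in\cS(Q)}\av\varphi_P^u|P|\le\Lambda\int_QM(\varphi\one_Q)^u\lesssim\int_Q\varphi^u.
\end{equation}

\subsection{$A_p$ Weights}
A weight is a locally integrable, almost everywhere positive function. When $w$ is used with the exponent $p$, we write $w'=w^{1-p'}$, so that $L^{p'}(w')$ is dual to $L^p(w)$ under the unweighted pairing. Set
\[
[w]_{A_p}=\sup_Q\av w_Q\av{w'}_Q^{p-1},\qquad [w]_{A_\infty}=\sup_Q\frac1{w(Q)}\int_QM(w\one_Q).
\]
Then $[w']_{A_{p'}}=[w]_{A_p}^{1/(p-1)}$, and $1\le[w]_{A_\infty}\lesssim[w]_{A_p}$ by \cite{HP}. The first inequality in \eqref{E:Emb}, taken with $u=1$, shows that
\begin{equation}\label{E:Ainf}
\sum_{P\in\cS(Q)}w(P)\le\Lambda[w]_{A_\infty}w(Q).
\end{equation}
We need Buckley's theorem \cite{Buckley}, applied to $w'$, and the sharp bound for sparse operators \cite{CMP,LN}:
\begin{align}
\|Mg\|_{L^{p'}(w')}&\lesssim[w]_{A_p}\|g\|_{L^{p'}(w')},\label{E:Buck}\\
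\Big\|\sum_{Q\in\cS}\av{|f|}_Q\one_Q\Big\|_{L^p(w)}&\lesssim[w]_{A_p}^{\gamma_p}\|f\|_{L^p(w)}.\label{E:Sparse}
\end{align}
The dyadic maximal operator $M_w$ formed with averages against $dw=w\,dx$ is bounded on $L^u(w)$, $u>1$, with norm at most $u'$.

\subsection{Local Oscillations}
For a symbol $b$ and a cube $P$, let
\[
\omega_P=\omega_P(b):=\inf\big\{\rho\ge0:\ |\{x\in P:|b(x)-c|>\rho\}|\le2^{-n-2}|P|\text{ for some }c\in\C\big\}.
\]
By compactness and Fatou's lemma the infimum is attained. Fix $c_P\in\C$ so that the set $B_P=\{x\in P:|b(x)-c_P|>\omega_P\}$ has measure at most $2^{-n-2}|P|$. By Chebyshev's inequality,
\begin{equation}\label{E:Cheb}
\omega_P\lesssim\av{|b-c|^{1/2}}_P^2\le\av{|b-c|}_P\qquad\text{for every }c\in\C.
\end{equation}
The next lemma is Lerner's formula \cite{Lerner}, arranged to hold on all cubes of a sparse collection at once, in the manner of \cite[Lemma 5.1]{LOR17}.

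\begin{lm}\label{L:Dec}
Every finite $\Lambda$-sparse collection $\cS_0$ is contained in a $2(1+\Lambda)$-sparse collection $\cS$ such that, for all $Q\in\cS$,
\[
|b-c_Q|\le2\sum_{P\in\cS(Q)}\omega_P\one_P\qquad\text{a.e. on }Q.
\]
\end{lm}

\begin{proof}
The \emph{stopping cubes} of a dyadic cube $P$ are the maximal dyadic $R\subseteq P$ with $|R\cap B_P|>2^{-n-1}|R|$. They cover $B_P$ up to a null set, and their total measure is at most $|P|/2$. The \emph{successors} of $P$ are the maximal elements among its stopping cubes and the cubes of $\cS_0$ strictly inside $P$. Let $\cS$ consist of the maximal cubes of $\cS_0$, their successors, the successors of those, and so on. Then $\cS_0\subseteq\cS$.

For $Q\in\cS$, let $\Sigma_j$ be the sum of the measures of $Q$ and of its first $j$ generations of successors. Each successor lies in $\cS_0$ or is a stopping cube, so $\Sigma_j\le|Q|+\Lambda|Q|+\frac12\Sigma_j$. This proves sparseness.

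If $R$ is a successor of $P$, its dyadic parent is not contained in a stopping cube of $P$, whence $|R\cap B_P|\le|R|/2$. Some point of $R$ therefore avoids both $B_P$ and $B_R$, and so $|c_R-c_P|\le\omega_R+\omega_P$. For almost every $x\in Q$, the cubes of $\cS(Q)$ containing $x$ form a finite chain of successors $Q=P_0\supset\dots\supset P_j$, and $x\notin B_{P_j}$. Thus $|b(x)-c_Q|\le\omega_{P_j}+\sum_{i<j}(\omega_{P_i}+\omega_{P_{i+1}})$.
\end{proof}

Our hypotheses on the symbol enter the upper bounds only through a packing condition.

\begin{lm}\label{L:Pack}
Suppose that $h\ge0$ and $\int_Q|b-\av b_Q|\le\int_Qh$ for all cubes $Q$. Then, for every sparse $\cS$ and every real $\kappa\ge1$,
\[
\sum_{P\in\cS(Q)}\omega_P^\kappa|P|\lesssim\int_Qh^\kappa,\qquad Q\in\cS.
\]
\end{lm}

\begin{proof}
If $\kappa>1$, note that $\omega_P\lesssim\av h_P$ by \eqref{E:Cheb}, and apply \eqref{E:Emb} with $\varphi=h$ and $u=\kappa$. If $\kappa=1$, use the first inequality in \eqref{E:Cheb} with $c=\av b_Q$, and apply \eqref{E:Emb} with $\varphi=|b-\av b_Q|^{1/2}$ and $u=2$.
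\end{proof}

\subsection{Sparse Domination}
We use the convex body domination of Nazarov, Petermichl, Treil and Volberg \cite[Theorem 3.4]{NPTV}, combined with the three lattice trick as in \cite[Section 2.1]{NPTV}.

\begin{thm}\label{T:NPTV}
Let $T$ be a Calder\'on--Zygmund operator that preserves real-valued functions, and let $F\in L^1(\R^n;\R^d)$ have compact support. There are $\Lambda(n)$-sparse collections $\cS_1,\dots,\cS_{3^n}$, each in a dyadic grid, such that for almost every $x$
\[
TF(x)=c_{n,d,T}\sum_j\sum_{Q\in\cS_j}\one_Q(x)\av{\varphi_{j,Q,x}F}_Q
\]
for some real functions with $|\varphi_{j,Q,x}|\le1$.
\end{thm}

A general $T$ can be written as $T_1+iT_2$ with $T_1,T_2$ as in this theorem. Apply the theorem to the vector formed by the real and imaginary parts of all the functions $b_If$, and insert the result in \eqref{E:Expand}. We obtain at most $2\cdot3^n$ sparse collections for which
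\begin{equation}\label{E:Dom}
|C_{\mathbf b}(T)f(x)|\lesssim\sum_j\sum_{Q\in\cS_j}\frac{\one_Q(x)}{|Q|}\int_Q\prod_{i=1}^k|b_i(x)-b_i(y)|\,|f(y)|\,dy\qquad\text{a.e.}
\end{equation}
This way of dominating commutators comes from \cite{IPT,Hyt23}.

\section{Proof of the Main Result}\label{S:Main}

In Sections \ref{S:Main}--\ref{S:Sharp} we keep the notation
\begin{equation}\label{E:Set}
1<q\le p<\infty,\quad \tfrac1r=\tfrac1q-\tfrac1p,\quad \mu\in A_p,\quad\lb\in A_q,\quad\nu=\mu^{1/p}\lb^{-1/q},
\end{equation}
with $\mu'=\mu^{1-p'}$ and $\lb'=\lb^{1-q'}$. The substitution
\begin{equation}\label{E:Dual}
(p,q,\mu,\lb)\mapsto(q',p',\lb',\mu')
\end{equation}
preserves this setting and changes neither $r$ nor $\nu$. All our upper bounds come from the next theorem, in which the order $\kappa$ need not be an integer.

\begin{thm}\label{T:Dyadic}
Assume \eqref{E:Set}, and let $\kappa\ge1$. Let $\cS$ be sparse, and suppose that numbers $\omega_P\ge0$ and a function $H\ge0$ satisfy
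\begin{equation}\label{E:Pack}
\sum_{P\in\cS(Q)}\omega_P^\kappa|P|\le\int_QH,\qquad Q\in\cS.
\end{equation}
Define
\[
\cA_\kappa f:=\sum_{Q\in\cS}\av{|f|}_Q\Big(\sum_{P\in\cS(Q)}\omega_P\one_P\Big)^\kappa.
\]
Then
\[
\|\cA_\kappa f\|_{L^q(\lb)}\lesssim[\mu]_{A_p}^{\gamma_p}[\lb]_{A_q}\min\{[\mu]_{A_\infty},[\lb]_{A_\infty}\}^{\kappa-1}\|H/\nu\|_{L^r}\|f\|_{L^p(\mu)}.
\]
\end{thm}

We take this for granted until Section \ref{S:General}.

\begin{proof}[Proof of the upper bounds in Theorems \ref{T:Main} and \ref{T:Var}]
For a finite sparse collection $\cS_0$ and $f,g\ge0$, put
\[
\cB_{b,\kappa}(f,g):=\sum_{Q\in\cS_0}\frac1{|Q|}\int_Q\int_Q|b(x)-b(y)|^\kappa f(y)g(x)\,dy\,dx.
\]
Take $\cS\supseteq\cS_0$ from Lemma \ref{L:Dec}, and suppose that $H$ satisfies \eqref{E:Pack} with $\omega_P=\omega_P(b)$. Since $|b(x)-b(y)|^\kappa\lesssim|b(x)-c_Q|^\kappa+|b(y)-c_Q|^\kappa$, we are left, as in \cite{LLO}, with just two terms:
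\[
\cB_{b,\kappa}(f,g)\lesssim\int g\,\cA_\kappa f+\int f\,\cA_\kappa g.
\]
Write $s=[\mu]_{A_p}$, $t=[\lb]_{A_q}$, $s_*=s^{1/(p-1)}$ and $t_*=t^{1/(q-1)}$. Apply Theorem \ref{T:Dyadic} to the first term, and to the second after the substitution \eqref{E:Dual}. The weights contribute the factor
\[
\max\{s,s_*\}\,t\min\{s,t\}^{\kappa-1}+\max\{t,t_*\}\,s_*\min\{s_*,t_*\}^{\kappa-1}.
\]
If $p\ge2$, the first summand equals $\Psi_\kappa(s,t)$. If $p<2$, then also $q<2$, so $s\le s_*$ and $t\le t_*$, and that summand is at most $\Psi_\kappa(s_*,t_*)$. Likewise the second summand equals $\Psi_\kappa(s_*,t_*)$ if $q\le2$, and is at most $\Psi_\kappa(s,t)$ if $q>2$. Hence
\begin{equation}\label{E:Form}
\cB_{b,\kappa}(f,g)\lesssim\Phi_\kappa(s,t)\,\|H/\nu\|_{L^r}\|f\|_{L^p(\mu)}\|g\|_{L^{q'}(\lb')}.
\end{equation}
Note that $\Phi_\kappa=\Psi_\kappa^{\gamma_p}$ when $q=p$. By \eqref{E:Dom}, duality and monotone convergence, a bound for $\cB_{b,k}$ that is uniform in $\cS_0$ is a bound for $C_b^k(T)$. It remains to choose $H$.

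For \eqref{E:Off}, and so for \eqref{E:Main}, apply Lemma \ref{L:Pack} with $h=\eta M_\eta^\#b$ and $\kappa=k$. It allows $H=Ch^k$, and
\[
\|h^k/\nu\|_{L^r}=\big\|(M^\#_\eta b)^k\eta^{1/r}\big\|_{L^r}=\|M^\#_\eta b\|_{L^{kr}(\eta)}^k.
\]

For (i), \eqref{E:Cheb} gives $\omega_P^k\lesssim\|b\|_{BMO}^{k-1}\omega_P$. Lemma \ref{L:Pack} with exponent $1$ then shows that \eqref{E:Pack} holds with $\kappa=k$ and $H=C\|b\|_{BMO}^{k-1}\|b\|_{BMO(\nu)}\,\nu$.

For (ii), H\"older's inequality bounds the form arising from \eqref{E:Dom} by $\prod_i\cB_{b_i,1/\theta_i}(f,g)^{\theta_i}$. In the $i$th factor use Lemma \ref{L:Pack} with $h=\|b_i\|_{BMO(\nu^{\theta_i})}\nu^{\theta_i}$ and $\kappa=1/\theta_i$. The claim follows from \eqref{E:Form}, because $\prod_i\Psi_{1/\theta_i}^{\theta_i}=\Psi_k$.
\end{proof}

\section{The First Commutator Revisited}\label{S:First}

We prove the first order estimate with arbitrary coefficients in place of averages of $f$, since this is the form needed for higher orders.

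\begin{prop}\label{P:First}
Under the hypotheses of Theorem \ref{T:Dyadic}, for all $y_P\ge0$,
\[
\Big\|\sum_{P\in\cS}\omega_P^\kappa y_P\one_P\Big\|_{L^q(\lb)}\lesssim[\lb]_{A_q}\|H/\nu\|_{L^r}\|y^*\|_{L^p(\mu)}.
\]
\end{prop}

\begin{proof}
Let $g\ge0$ have norm one in $L^{q'}(\lb')$. By \eqref{E:Pack} and Lemma \ref{L:Carl},
\[
\sum_{P\in\cS}\omega_P^\kappa|P|\,y_P\av g_P\le\int Hy^*Mg=\int\frac H\nu\,\big(y^*\mu^{1/p}\big)\big(\lb^{-1/q}Mg\big).
\]
Apply H\"older's inequality with $\frac1r+\frac1p+\frac1{q'}=1$, and then \eqref{E:Buck}.
\end{proof}

From now on write
\[
a_Q=\av{|f|}_Q,\qquad F_P=\sum_{Q\in\cS,\,Q\supseteq P}a_Q.
\]
By \eqref{E:Sparse},
\begin{equation}\label{E:F}
\|F^*\|_{L^p(\mu)}\le\Big\|\sum_{Q\in\cS}a_Q\one_Q\Big\|_{L^p(\mu)}\lesssim[\mu]_{A_p}^{\gamma_p}\|f\|_{L^p(\mu)}.
\end{equation}
Since $\cA_1f=\sum_P\omega_PF_P\one_P$, Proposition \ref{P:First} and \eqref{E:F} prove Theorem \ref{T:Dyadic} for $\kappa=1$.

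\section{Commutators of Higher Order}\label{S:General}

The proof of \eqref{E:LOR} composes $k+1$ sparse operators and passes through the weights $\mu^{1-j/k}\lb^{j/k}$, which divides the cost evenly between $\mu$ and $\lb$. We instead move the power $\kappa$ inside the inner sum of $\cA_\kappa$ in a single step. At a fixed point this sum runs over a finite chain of cubes, and the step costs a slowly growing exponential factor along the chain. The chain can be numbered from either end. If it is numbered from the smallest cube, the factor is absorbed by $\lb$ alone. If it is numbered from the largest, it is absorbed by $\mu$ alone.

Let $\cS$ be $\Lambda$-sparse, and define the counting functions
\[
N_Q:=\sum_{P\in\cS(Q)}\one_P,\qquad Q\in\cS.
\]
They are integrable, so finite almost everywhere. The absorption rests on their exponential integrability, a standard fact of John--Nirenberg type.

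\begin{lm}\label{L:Exp}
Let $1<u<\infty$, $w\in A_\infty$ and $\ep=(4u\Lambda[w]_{A_\infty})^{-1}$. Then for all $z_Q\ge0$,
\[
\Big\|\sum_{Q\in\cS}z_Qe^{\ep N_Q}\one_Q\Big\|_{L^u(w)}\le c_u\Big\|\sum_{Q\in\cS}z_Q\one_Q\Big\|_{L^u(w)}.
\]
\end{lm}

\begin{proof}
Dyadic cubes that meet are nested. So $j$ applications of \eqref{E:Ainf} give
\[
\int_QN_Q^j\,dw\le j!\sum_{\substack{P_1,\dots,P_j\in\cS\\Q\supseteq P_1\supseteq\dots\supseteq P_j}}w(P_j)\le j!\,(\Lambda[w]_{A_\infty})^jw(Q).
\]
Summing the exponential series, we find $\int_Qe^{2u\ep N_Q}\,dw\le2w(Q)$. Let $v=(2u)'$, so that $1<v<u'$. For $g\ge0$, H\"older's inequality yields
\[
\int_Qe^{\ep N_Q}g\,dw\le2w(Q)\Big(\frac1{w(Q)}\int_Qg^v\,dw\Big)^{1/v}\le2\int_QM_w(g^v)^{1/v}\,dw.
\]
Multiply by $z_Q$ and sum over $Q$. Since $\|M_w(g^v)^{1/v}\|_{L^{u'}(w)}\le c_u\|g\|_{L^{u'}(w)}$, the lemma follows by duality with respect to $dw$.
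\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Dyadic}]
Let $\kappa>1$. For $\ep>0$ we have $\sum_{j\ge1}e^{-\ep j/(\kappa-1)}\le(\kappa-1)/\ep$. By H\"older's inequality, all $z_j\ge0$ therefore satisfy
\begin{equation}\label{E:Chain}
\Big(\sum_{j\ge1}z_j\Big)^\kappa\le\Big(\frac{\kappa-1}\ep\Big)^{\kappa-1}\sum_{j\ge1}e^{\ep j}z_j^\kappa.
\end{equation}
For $Q\in\cS$ and almost every $x\in Q$, we apply this to the numbers $\omega_P$, where $P$ runs over the finite chain $\{P\in\cS(Q):x\in P\}$.

\smallskip
\emph{Numbering from the smallest cube.} The position of $P$ in the chain is $N_P(x)$, which does not depend on $Q$. With $\ep=(4q\Lambda[\lb]_{A_\infty})^{-1}$, \eqref{E:Chain} gives
\[
\cA_\kappa f\lesssim[\lb]_{A_\infty}^{\kappa-1}\sum_{Q\in\cS}a_Q\sum_{P\in\cS(Q)}\omega_P^\kappa e^{\ep N_P}\one_P=[\lb]_{A_\infty}^{\kappa-1}\sum_{P\in\cS}\omega_P^\kappa F_Pe^{\ep N_P}\one_P.
\]
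Lemma \ref{L:Exp} in $L^q(\lb)$ removes the exponentials. Proposition \ref{P:First} and \eqref{E:F} then show that
\begin{equation}\label{E:One}
\|\cA_\kappa f\|_{L^q(\lb)}\lesssim[\lb]_{A_\infty}^{\kappa-1}[\lb]_{A_q}[\mu]_{A_p}^{\gamma_p}\|H/\nu\|_{L^r}\|f\|_{L^p(\mu)}.
\end{equation}

\smallskip
\emph{Numbering from the largest cube.} Now the position of $P$ is
\[
d(P,Q)=\#\{R\in\cS:P\subseteq R\subseteq Q\},
\]
which does not depend on $x$. With $\ep=(4p\Lambda[\mu]_{A_\infty})^{-1}$, \eqref{E:Chain} gives
\[
\cA_\kappa f\lesssim[\mu]_{A_\infty}^{\kappa-1}\sum_{P\in\cS}\omega_P^\kappa y_P\one_P,\qquad y_P:=\sum_{Q\in\cS,\,Q\supseteq P}a_Qe^{\ep d(P,Q)}.
\]
Since $d(P,Q)\le N_Q$ on $P$, we have $y^*\le\sum_Qa_Qe^{\ep N_Q}\one_Q$. By Lemma \ref{L:Exp} in $L^p(\mu)$ and \eqref{E:F}, $\|y^*\|_{L^p(\mu)}\lesssim[\mu]_{A_p}^{\gamma_p}\|f\|_{L^p(\mu)}$. Proposition \ref{P:First} then shows that
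\begin{equation}\label{E:Two}
\|\cA_\kappa f\|_{L^q(\lb)}\lesssim[\mu]_{A_\infty}^{\kappa-1}[\lb]_{A_q}[\mu]_{A_p}^{\gamma_p}\|H/\nu\|_{L^r}\|f\|_{L^p(\mu)}.
\end{equation}
The smaller of the bounds \eqref{E:One} and \eqref{E:Two} is the assertion of the theorem.
\end{proof}

\section{Sharpness}\label{S:Sharp}

We now prove the optimality statements in Theorems \ref{T:Main} and \ref{T:Var}(iii). As in the one-weight examples of \cite{CPP}, the weights are powers of $|x|$.

Let $T$ be homogeneous. Since $\Omega$ is continuous and not identically zero, there are a non-empty open cone $\Gamma$ with vertex at the origin, a unimodular $\zeta\in\C$, and $c_0\in(0,\frac12)$ such that
\begin{equation}\label{E:Cone}
\operatorname{Re}\big(\zeta K(x,y)\big)\ge c_0|y|^{-n}\qquad\text{for }y\in\Gamma,\ |x|\le c_0|y|.
\end{equation}
Fix $s,t\ge1$, let $m=\min\{s,t\}$ and $L=\max\{s,t\}$, and take
\[
\mu(x)=|x|^{-n+n/s},\qquad\lb(x)=|x|^{-n+n/t}.
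\]
The standard computation for power weights gives $[\mu]_{A_p}\approx s$ and $[\lb]_{A_q}\approx t$. Set
\[
a=\frac n{ps}-\frac n{qt},\qquad u=n+\frac ak,\qquad v=\frac u{1-1/(kr)}.
\]
Then $|a|\le n/(qm)$, so $u\approx v\approx1$ uniformly in $s$ and $t$. Moreover $\nu=|x|^{n/r+a}$, $\eta=|x|^{v-n}$ and $v-u=v/(kr)$. With $R_0=c_0e^{-2L}$ and $R_1=e^L$, our symbol is the bounded radial function
\[
b(x)=\int_0^{|x|}\tau^{a/k}\one_{[R_0,R_1]}(\tau)\,\frac{d\tau}\tau.
\]

\subsection{The Norm of the Symbol}
Let $\psi(R)=\max\{R,R_0\}^{u-v}\min\{1,R_1/R\}^u$. This function is non-increasing, and $\psi(2R)\approx\psi(R)$. We claim that every cube $Q$, with $R=\sup_{x\in Q}|x|$, satisfies
\begin{equation}\label{E:Psi}
\int_Q|b-\av b_Q|\lesssim\psi(R)\,\eta(Q).
\end{equation}
Suppose first that $\operatorname{dist}(0,Q)\ge\ell(Q)$. Then $|x|\approx R$ on $Q$, and $\eta(Q)\approx R^{v-n}|Q|$. The oscillation of $b$ on $Q$ is $\lesssim R^{u-n}$, and it vanishes unless $R_0\le R\lesssim R_1$. This gives \eqref{E:Psi}.

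In the remaining case $\ell(Q)\approx R$ and $\eta(Q)\gtrsim R^v$. If $b_R$ is the value of $b$ on the sphere $|x|=R$, Fubini's theorem gives
\[
\int_{|x|\le R}|b-b_R|\,dx\approx\int_0^R\tau^{u-1}\one_{[R_0,R_1]}(\tau)\,d\tau.
\]
This is zero for $R\le R_0$, and is $\lesssim\min\{R,R_1\}^u$ otherwise. So \eqref{E:Psi} holds again.

It follows that $M^\#_\eta b(x)\lesssim\psi(|x|)$. If $q=p$, then $\psi\le1$. If $q<p$, then
\[
\int\psi(|x|)^{kr}\eta\,dx\approx\int_0^\infty\min\{1,R/R_0\}^{v}\min\{1,R_1/R\}^{ukr}\,\frac{dR}R\lesssim1+\log\frac{R_1}{R_0}\lesssim L.
\]
In both cases,
\begin{equation}\label{E:SymNorm}
\|M_\eta^\#b\|^k_{L^{kr}(\eta)}\lesssim L^{1/r}.
\end{equation}

\subsection{The Norm of the Commutator}
Let
\[
X=\{x:R_0\le|x|\le c_0e^{-L}\},\qquad Y=\{y\in\Gamma:1\le|y|\le R_1\},\qquad f(y)=|y|^{-\frac n{ps}}\one_Y(y).
\]
Then $\|f\|_{L^p(\mu)}^p=\int_Y|y|^{-n}dy\approx L$. Let $x\in X$ and $y\in Y$. The interval $[|x|,|y|]\subseteq[R_0,R_1]$ contains both $[|x|,e^m|x|]$ and $[e^{-m}|y|,|y|]$. On each of these, $\tau^{a/k}$ varies by a factor of at most $e^n$. Hence
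\[
(b(y)-b(x))^k\gtrsim m^k\max\{|x|^a,|y|^a\}.
\]
Also $c_0e^{-3L}\le|x|/|y|\le c_0$, and one of $ps$, $qt$ exceeds $L$. Therefore
\[
|x|^{\frac n{qt}}|y|^{-\frac n{ps}}\max\{|x|^a,|y|^a\}=\max\Big\{\Big(\frac{|x|}{|y|}\Big)^{\frac n{ps}},\Big(\frac{|x|}{|y|}\Big)^{\frac n{qt}}\Big\}\ge\Big(\frac{|x|}{|y|}\Big)^{\frac nL}\gtrsim1.
\]
Combining these two estimates with \eqref{E:Cone}, we find
\[
|x|^{\frac n{qt}}\,|C_b^k(T)f(x)|\gtrsim m^k\int_Y|y|^{-n}\,dy\approx m^kL=\Psi_k(s,t),\qquad x\in X.
\]
Since $\int_X|x|^{-n}dx\approx L$, this gives $\|C_b^k(T)f\|_{L^q(\lb)}\gtrsim\Psi_k(s,t)L^{1/q}$. By \eqref{E:SymNorm},
\begin{equation}\label{E:Ex}
\|C_b^k(T):L^p(\mu)\to L^q(\lb)\|\gtrsim\Psi_k(s,t)L^{1/r}\gtrsim\Psi_k(s,t)\|M_\eta^\#b\|^k_{L^{kr}(\eta)}.
\end{equation}

\subsection{The Dual Example}
Estimate \eqref{E:Ex} accounts for the first term in $\Phi_k(s,t)$. For the second, carry out the same construction for the transpose $T^{\mathrm t}$, which is again homogeneous, with exponents $(q',p')$ and parameters $(t^{1/(q-1)},s^{1/(p-1)})$. Call the resulting source and target weights $\lb'$ and $\mu'$. Their dual weights satisfy $[\lb]_{A_q}\approx t$ and $[\mu]_{A_p}\approx s$.

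The symbol is bounded, and the transpose of $C_b^k(T^{\mathrm t})$ is $(-1)^kC_b^k(T)$. As \eqref{E:Dual} changes neither $r$ nor $\eta$, we conclude that
\[
\|C_b^k(T):L^p(\mu)\to L^q(\lb)\|\gtrsim\Psi_k\big(s^{\frac1{p-1}},t^{\frac1{q-1}}\big)\|M_\eta^\#b\|^k_{L^{kr}(\eta)}.
\]
One of the two examples thus attains $\Phi_k(s,t)$. This completes the proofs of Theorems \ref{T:Main} and \ref{T:Var}.

\begin{proof}[Proof of Corollary \ref{C:Exp}]
By Theorem \ref{T:Main}, the estimate holds if and only if $\Psi_k(s,t)^{\gamma_p}\lesssim s^\alpha t^\beta$ for all $s,t\ge1$. The choices $t=1$, $s=1$ and $s=t$ show that the three conditions are necessary. Conversely, they imply
\[
s^{\alpha-\gamma_p}t^{\beta-\gamma_p}\ge\min\{s,t\}^{\alpha+\beta-2\gamma_p}\ge\min\{s,t\}^{(k-1)\gamma_p}.\qedhere
\]
\end{proof}

\section{The Lower Bound for Arbitrary Weights}\label{S:Lower}

The proof of Theorem \ref{T:Lower} follows the median method of \cite{LOR19,Hyt21}. Complex versions of that method appear in \cite{WZ} for $k=1$ and in \cite{LL} for all $k$. We need a version that produces a product of two sets on which the kernel of the commutator has almost constant argument. The commutator can then be tested in both directions, and this replaces the $A_p$ condition.

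\begin{lm}\label{L:Sector}
Let $Q,\widetilde Q$ be cubes of equal size, and let $0<\rho<\omega_Q(b)$. There are sets $E,F$, one in $Q$ and the other in $\widetilde Q$, with $|E|,|F|\ge c_{n,k}|Q|$, and a unimodular $\zeta\in\C$, such that
\[
|b(x)-b(y)|\ge\frac\rho2,\qquad\big|\arg\big(\zeta(b(x)-b(y))\big)\big|\le\frac1{2k}\qquad(x\in F,\ y\in E).
\]
\end{lm}

\begin{proof}
Let $J=20k$ and $\delta=1/(32J^2)$. Let $\sigma$ and $\widetilde\sigma$ be the probability distributions of $b$ on $Q$ and on $\widetilde Q$. We first find a closed disc $D\subset\C$, of radius $R\ge\rho/J$, such that one of these measures gives $D$ mass at least $\delta$, while the other gives $\C\setminus JD$ mass at least $2^{-n-2}$.

If $\widetilde\sigma(D)\ge\delta$ for some disc of radius $\rho/J$, then that disc works, because $\rho<\omega_Q(b)$. Otherwise, take the least $j\ge0$ for which one of the two measures gives mass at least $\delta$ to a disc $D$ of radius $R=2^j\rho/J$. The other measure gives mass less than $\delta$ to every disc of radius $R/2$. This follows from minimality if $j\ge1$, and from the failure of the first case if $j=0$. As $16J^2$ such discs cover $JD$, that measure gives $JD$ mass at most $\frac12$.

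Now cut $\C\setminus JD$ into $J$ equal sectors about the centre of $D$. One of them has mass at least $2^{-n-2}/J$. Let $E$ and $F$ be the preimages under $b$ of $D$ and of this sector, in the respective cubes. For $x\in F$ and $y\in E$ we have $|b(x)-b(y)|\ge(J-1)R\ge\rho/2$. The direction of $b(x)-b(y)$ differs from the axis of the sector by at most $\pi/J+\arcsin(1/J)\le1/(2k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Lower}]
Let $\cN\in(0,\infty)$ be any bound for the norm of $C_b^k(T)$, and let $\eta=\nu^{1/k}$.

\smallskip
\emph{Step 1: local oscillations.} Let $y_0$ be the centre of a cube $Q$. Choose $x_0$ by \eqref{E:ND} with $R=A_0\ell(Q)$, and let $\widetilde Q$ be the translate of $Q$ centred at $x_0$. The size estimate for $K$ gives $|x_0-y_0|\lesssim R$. If $A_0=A_0(n,T)$ is large enough, the two cubes are at positive distance, and the smoothness estimate gives
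\[
\Big|\frac{K(x,y)}{K(x_0,y_0)}-1\Big|\le\frac1{10},\qquad\Big|\frac{K(y,x)}{K(y_0,x_0)}-1\Big|\le\frac1{10}\qquad(x\in\widetilde Q,\ y\in Q).
\]
Both cubes lie in $AQ$ for some $A=A(n,T)\ge1$.

Let $0<\rho<\omega_Q$, and take $E,F$ from Lemma \ref{L:Sector}. After discarding at most half of each set, we may assume that $b$, $\mu^{\pm1}$ and $\lb^{\pm1}$ are bounded on $E\cup F$. On each of $F\times E$ and $E\times F$, the kernel $(b(x)-b(y))^kK(x,y)$ has modulus $\gtrsim\rho^k/|Q|$, and its argument stays within one radian of a constant. So $|C_b^k(T)(\mu'\one_E)|\gtrsim\rho^k\mu'(E)/|Q|$ on $F$, and likewise with $E$ and $F$ interchanged. Since $\|\mu'\one_E\|_{L^p(\mu)}=\mu'(E)^{1/p}$, we obtain
\[
\rho^k\mu'(E)^{1/p'}\lb(F)^{1/p}\lesssim\cN|Q|,\qquad\rho^k\mu'(F)^{1/p'}\lb(E)^{1/p}\lesssim\cN|Q|.
\]
Now $(\mu')^{1/p'}\lb^{1/p}=\eta^{-k}$, so the inequalities of H\"older and Jensen give
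\[
\mu'(E)^{1/p'}\lb(E)^{1/p}\ge\int_E\eta^{-k}\ge|E|\Big(\frac1{|E|}\int_E\eta^{1/2}\Big)^{-2k}\gtrsim|Q|\,\av{\eta^{1/2}}_{AQ}^{-2k}.
\]
The same holds for $F$. Multiplying the two testing inequalities and letting $\rho\uparrow\omega_Q$, we find
\[
\omega_Q\lesssim\cN^{1/k}\av{\eta^{1/2}}_{AQ}^2.
\]

\smallskip
\emph{Step 2: mean oscillations.} Apply Lemma \ref{L:Dec} to $\cS_0=\{Q\}$, using the dyadic subcubes of $Q$. Since $AP\subseteq AQ$ for $P\subseteq Q$, Step 1 and Lemma \ref{L:Carl} give
\begin{equation}\label{E:Dil}
\int_Q|b-\av b_Q|\le4\sum_{P\in\cS}\omega_P|P|\lesssim\cN^{1/k}\int M(\eta^{1/2}\one_{AQ})^2\lesssim\cN^{1/k}\eta(AQ).
\end{equation}

\smallskip
\emph{Step 3: removing the dilation.} As $\eta$ need not be doubling, we use a standard chain argument; compare \cite{IN}. Only \eqref{E:Dil} is used from here on, so we may translate and dilate to make $Q=(-1,1)^n$. Let $d(x)=1-\max_i|x_i|$.

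Take a Whitney decomposition of $Q$ into closed cubes, in which cubes that touch have side lengths within a factor $4$. Subdivide every cube a fixed number of times, depending on $A$, so that each cube $V$ of the resulting family $\mathcal W$ has $9AV\subset Q$ and $d\approx\ell(V)$ on $9AV$. The cubes $9AV$ then have bounded overlap. If $V,V'\in\mathcal W$ touch, then $V'\subseteq9V$, and \eqref{E:Dil} gives
\[
|\av b_V-\av b_{V'}|\lesssim\cN^{1/k}\,\eta(9AV)/|V|.
\]

Fix $V_0\in\mathcal W$ containing the origin, and let $W\in\mathcal W$ have centre $x$. Among the cubes that meet the segment $[0,x]$ there is a chain of distinct, consecutively touching cubes from $W$ to $V_0$. Every $z$ on this segment has $d(z)\ge d(x)$ and $d(z)\ge\max_i|x_i-z_i|$. Thus every cube $V$ in the chain satisfies $W\subseteq CV$, with $C=C(n,A)$. Telescoping along the chain, and using \eqref{E:Dil} on $W$ itself, we get
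\[
\int_W|b-\av b_{V_0}|\lesssim\cN^{1/k}\sum_{V\in\mathcal W:\,W\subseteq CV}\frac{|W|}{|V|}\,\eta(9AV).
\]
Summing over $W\in\mathcal W$ gives
\[
\int_Q|b-\av b_Q|\le2\int_Q|b-\av b_{V_0}|\lesssim\cN^{1/k}\sum_{V\in\mathcal W}\eta(9AV)\lesssim\cN^{1/k}\eta(Q).\qedhere
\]
\end{proof}

\end{document}
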